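# A sharp converse to Wolpert's inequality, and when lengths determine the Teichmüller topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which Riemann surfaces of the first kind have equal quasiconformal and length spectrum Teichmüller spaces, and for which of them the two metrics define the same topology. For these surfaces this answers two questions of Alessandrini, Liu, Papadopoulos and Su. It also settles a question of Kinjo on complements of Cantor sets. The answers follow from a converse to Wolpert's inequality which has universal constants and is sharp on every surface. It is new for closed surfaces as well.

## 1. Introduction

Let $X=\mathbb H/\Gamma$ be a hyperbolic Riemann surface of finite or infinite type. We assume that $\Gamma$ is of the first kind, meaning that its limit set is the whole circle.

A *marked surface* is a complete hyperbolic surface $Y=\mathbb H/\Gamma'$ with an orientation-preserving homeomorphism $X\to Y$, up to homotopy and isometry. The marking induces an isomorphism $A\mapsto A'$ from $\Gamma$ to $\Gamma'$. Let $K(X,Y)\in[1,\infty]$ be the least quasiconformal dilatation in its homotopy class. Let $L(X,Y)\in[1,\infty]$ be the least $L$ such that translation lengths satisfy
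$$\ell(A)/L\le \ell(A')\le L\,\ell(A)\qquad(A\in\Gamma).$$
Using only simple closed curves gives the same number [Th, GK].

Put $d_T=\frac12\log K$ and $d_{ls}=\frac12\log L$. The spaces $T_{qc}(X)$ and $T_{ls}(X)$ consist of the marked surfaces with $K<\infty$ and $L<\infty$, respectively. The inequality $L\le K$ of Sorvali and Wolpert [So, W] gives $T_{qc}(X)\subset T_{ls}(X)$.

Alessandrini, Liu, Papadopoulos and Su [ALPS, §1, questions (1) and (2)] asked for necessary and sufficient conditions for this inclusion to be onto, and asked when its inverse is continuous or Lipschitz.

### Previous results

* Shiga [Sh] showed that the two topologies can differ, and that they agree if $X$ has a pants decomposition with lengths bounded above and below. Under that hypothesis $T_{qc}=T_{ls}$ [LP].
* The best sufficient condition is Kinjo's [K2]. If the injectivity radius is bounded above and below outside the cusps, the two metrics are locally bi-Lipschitz equivalent on $T_{qc}$.
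* The topologies differ if $X$ has arbitrarily short closed geodesics [LSW]. More generally, they differ if there are simple closed geodesics $\alpha_n$ with $\inf_\beta \ell(\beta)/\big(i(\alpha_n,\beta)\ell(\alpha_n)\big)\to\infty$ [K1].
* One has $T_{qc}\ne T_{ls}$ for upper bounded pants decompositions with short cuffs [ALPS], and for flute surfaces with rapidly growing cuffs [BŠ].
* For finite type, Choi and Rafi [CR] proved $d_T\le\log L+\mathrm{const}$ on the thick part, with a constant depending on the topology.

No necessary and sufficient condition was known, even for complements of generalized Cantor sets [K3].

### New results

Let $\operatorname{sys}X$ be the infimum of the lengths of closed geodesics, and define
$$\rho(X)=\max\Big\{1,\ \sup_{x\in X}\operatorname{inj}(x),\ \log\frac1{\operatorname{sys}X}\Big\}\in[1,\infty].$$
Throughout, $c$ and $C$ are positive universal constants whose values may change.

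**Theorem A.** *The following are equivalent.*

1. $\rho(X)<\infty$.
2. $d_T$ *and* $d_{ls}$ *define the same topology on* $T_{qc}(X)$.
3. $T_{qc}(X)=T_{ls}(X)$.
4. $(T_{qc}(X),d_{ls})$ *is complete.*

*If these hold, the two metrics are bi-Lipschitz equivalent on every $d_{ls}$-bounded set. If they fail, every $d_{ls}$-ball in $T_{qc}(X)$ has infinite Teichmüller diameter, and $T_{qc}(X)$ is meagre in $T_{ls}(X)$.*

The implication (1)⇒(2) is Kinjo's theorem. Theorem A shows that her condition is also necessary. The next two theorems give the exact quantitative dependence.

**Theorem B.** *If $\rho(X)<\infty$ and $L=L(X,Y)<\infty$, then $Y$ is of the first kind, $\rho(Y)\le CL\rho(X)$, and*
$$K(X,Y)\le\big(1+C(L-1)\rho(X)\big)\big(1+C(L-1)\rho(Y)\big).$$

**Theorem C.** *For every $X$ other than the thrice-punctured sphere, and every $0<\varepsilon\le1$,*
$$c\,\varepsilon\rho(X)\le\sup\{\sinh d_T(X,Y):\ Y\in T_{qc}(X),\ L(X,Y)\le1+\varepsilon\}\le C\varepsilon\rho(X).$$

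Thus the pointwise Lipschitz constant of the inverse inclusion at $X$ is comparable to $\rho(X)$. Pinching a curve shows that the inverse is never globally Lipschitz, unless the space is a point.

**Corollary D.** *If $X,Y$ are closed of genus $g$ and have systoles at least $s\in(0,1]$, then*
$$d_T(X,Y)\le\log L(X,Y)+\log\log(4g/s)+C.$$
*For fixed $s$, the dependence on $g$ is optimal up to a bounded additive term.*

For $\omega=(q_n)\in(0,1)^{\mathbb N}$, let $E(\omega)\subset[0,1]$ be the Cantor set obtained by removing, at step $n$, the middle proportion $q_n$ of each remaining interval. The following answers [K3, Question (1)].

**Corollary E.** *The two topologies agree for $X=\hat{\mathbb C}\setminus E(\omega)$ if and only if $X$ is quasiconformally equivalent to the complement of the middle-thirds Cantor set.*

For groups of the second kind, lengths do not separate the points of the usual Teichmüller space. We do not treat the reduced spaces of such groups.

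### Method

The starting point is Šarić's analysis of upper bounded pants decompositions [Š], which builds on [CR, ALPS]. There, a twist of size $t$ across a collar of width $w$ changes the length spectrum by about $t/w$, and it is detected by a test curve of length $O(w)$.

We free both halves of this principle from pants decompositions. In §2 we find test curves of length $O(\rho)$ in every direction at every point outside the cusps. Sections 3–5 turn them into quasiconformal maps. In §6 we twist along a geodesic *arc*, so that a large embedded disc can play the role of a collar.

## 2. Test curves

We use four standard facts. In the first two, $L=L(X,Y)<\infty$.

**(F1)** The map $A\mapsto A'$ preserves the cyclic order of fixed points. Indeed, it preserves parabolicity, so on each finitely generated subgroup it is induced by a quasiconformal map.

**(F2)** There is an equivariant $L$-Lipschitz map $f:\mathbb H\to\mathbb H$. For a finitely generated subgroup, the optimal Lipschitz constant equals the supremum of the length ratios whenever it exceeds $1$ [GK, Corollary 1.12]. Exhaust $\Gamma$ by such subgroups and apply Arzelà–Ascoli.

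**(F3)** If $A,B\in\Gamma$ do not commute, then $|\operatorname{tr}[A,B]-2|\ge4$. They generate the group of a one-holed torus or of a pair of pants, and the commutator trace is at most $-2$ or at least $18$, respectively.

**(F4)** A hyperbolic element $A$ moves a point at distance $r$ from its axis by the distance $d$ with $\sinh(d/2)=\sinh(\ell(A)/2)\cosh r$.

In §§2, 3 and 5 we assume $\rho=\rho(X)<\infty$. At each parabolic fixed point take the open horoball whose boundary projects to a horocycle of length $1/100$. These horoballs have disjoint closures. Let $N\subset\mathbb H$ be the complement of their union. Every nontrivial element of $\Gamma$ moves every point of $N$ by at least $ce^{-\rho}$.

**Lemma 1.** *For each $0<\eta<1$ there is a constant $C_\eta$ with the following property. Let $x\in N$, and let $J\subset\partial\mathbb H$ be an arc of visual angle at least $\eta$ from $x$. Then some $A\in\Gamma$ has both fixed points in $J$, has axis within $C_\eta$ of $x$, and satisfies $1\le\ell(A)\le C_\eta\rho$.*

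We call $A$ a *test element at $x$ in $J$*.

*Proof.* **Step 1.** *Each $z\in N$ is moved at most $C\rho$ by two noncommuting elements.*

Take a primitive $B_1$ moving $z$ at most $2\rho$. Travel a distance $u$ from $z$ directly away from the axis or parabolic fixed point of $B_1$. This multiplies $\sinh(\frac12d(\cdot,B_1\cdot))$ by at least $\cosh u$. For $u=C\rho$ we reach a point that every nontrivial power of $B_1$ moves more than $2\rho$. Some $B_2\neq1$ moves that point at most $2\rho$. Then $B_2$ does not commute with $B_1$, and it moves $z$ at most $C\rho$.

**Step 2.** *The two elements may be taken to have length at least $1$.*

Let $t_1,t_2,t_+,t_-$ be the traces of $B_1,B_2,B_1B_2,B_1B_2^{-1}$, with lifts chosen so that $t_1,t_2\ge2$. Then
$$t_++t_-=t_1t_2,\qquad \operatorname{tr}[B_1,B_2]-2=t_1^2+t_2^2-t_+t_--4 .$$
If all four elements had length less than $1$, all four traces would lie in $[2,2.26]$, contradicting (F3). So one of them has length at least $1$. Use it together with its conjugate by a $B_i$ that does not commute with it.

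**Step 3.** *Some $B$ with $\ell(B)\ge1$ and $d(x,Bx)\le C_\eta\rho$ has both fixed points in $J$.*

Consider the points at distance $T$ from $x$ in the directions of the middle third of $J$. They form a circular arc. A horoball not containing $x$ meets the circle of radius $T$ in visual angle at most $Ce^{-T/2}$. So for $T\ge C_\eta$ our arc lies in no single horoball. Being connected, it contains a point $z\in N$.

Normalize so that $z=i$ and $x=ie^{-T}$. The two elements from Step 2 have entries bounded by $e^{C\rho}$. The trace of their commutator, minus $2$, is a polynomial in the entries which vanishes when both upper right entries vanish. By (F3), one of the two elements, $B=(b_{jk})$, has $|b_{12}|\ge e^{-C\rho}$.

The finite fixed points of $B$ satisfy $b_{12}=b_{21}\zeta^2+(b_{22}-b_{11})\zeta$, so $|\zeta|\ge e^{-C\rho}$. Seen from $x$, they lie within angle $2e^{C\rho-T}$ of $\infty$. Take $T=C\rho+C_\eta$ large enough that they lie in $J$. Finally, $d(x,Bx)\le2T+C\rho$.

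**Step 4.** In the middle third of $J$ choose arcs $J_1,J_2$ of small angle $\eta'$, at angular distance at least $\eta/6$. Apply Step 3 to each, obtaining elements which we again call $B_1,B_2$.

Let $H_i$ be the half-plane over the arc concentric with $J_i$ and $C$ times as long. Since $\ell(B_i)\ge1$, the isometric circles of $B_i^{\pm1}$ in the disc model centred at $x$ lie over this arc. Hence $B_i^{\pm1}$ maps the complement of $H_i$ into $H_i$. Choose $\eta'$, depending only on $\eta$, so that the enlarged arcs lie in $J$, are at angular distance at least $\eta/10$, and satisfy $d(H_1,H_2)\ge1$.

Then $A=B_1B_2$ maps the complement of $H_2$ into $H_1$. So $\ell(A)\ge1$, and $A$ has one fixed point in each enlarged arc. Its axis therefore passes within $C_\eta$ of $x$. Also $\ell(A)\le d(x,Ax)\le C_\eta\rho$. ∎

## 3. The boundary map

A circle homeomorphism $h$ acts on geodesics through their endpoints. For $D\ge1$, call $h$ **$D$-tame** if for each $x\in\mathbb H$ there is $x^*\in\mathbb H$ such that $h(\gamma)$ meets the closed ball $B(x^*,D)$ whenever the geodesic $\gamma$ meets $B(x,2)$.

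**Lemma 2.** *Suppose $L=L(X,Y)<\infty$, and put $\delta=(L-1)\rho$. Then $A\mapsto A'$ is induced by a $C(1+\delta)$-tame circle homeomorphism $h$. In particular $Y$ is of the first kind. Moreover $\rho(Y)\le CL\rho$.*

*Proof.* Take $f$ from (F2). Let $A$ be a test element at $x\in N$, with $\eta=1/6$. Then
$$d(fx,A'fx)-\ell(A')\le L(\ell(A)+C)-\ell(A)/L\le C(1+\delta).$$
Also $\ell(A')\ge1/L$ and $L\le 1+\delta$. By (F4), the axis of $A'$ meets $B(fx,D)$, where $D=C(1+\delta)$.

If $\gamma$ meets $B(x,2)$, each of the two arcs it cuts off has visual angle greater than $1/2$ from $x$. So the middle third of each arc contains a test element at $x$. Call these two elements a *flanking pair* for $\gamma$ at $x$.

*Existence of $h$.* The fixed points of $\Gamma$ are dense. By (F1), the inverse correspondence of fixed points extends to a continuous, monotone, equivariant circle map $k$. Suppose that $k^{-1}(\xi)$ is an arc with distinct endpoints $u,v$.

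The point $\xi$ is not parabolic, since the corresponding parabolic element of $\Gamma'$ would fix both $u$ and $v$. So a geodesic ending at $\xi$ contains points $x_n\in N$ tending to $\xi$. The fixed points of flanking pairs at $x_n$ tend to $\xi$ from opposite sides. The corresponding axes for $\Gamma'$ therefore shrink to $u$ and to $v$. This is impossible, because they stay within $2D$ of each other. Hence $k$ is a homeomorphism, and we put $h=k^{-1}$.

*Tameness.* Let $\gamma$ meet $B(x,2)$. If $x\in N$, then $h(\gamma)$ separates the two image axes of a flanking pair. Both axes meet $B(fx,D)$, so $h(\gamma)$ does too. Take $x^*=fx$.

If $x$ lies in a horoball, choose coordinates in which the horoball is $\{\operatorname{Im}z>100\}$, both parabolic generators are $z\mapsto z+1$, and $h(0)=0$. Then $|h(u)-u|\le1$ on $\mathbb R$. Each point of $\gamma\cap B(x,2)$ has height greater than $13$ and lies within Euclidean distance $2$ of $h(\gamma)$. So $h(\gamma)$ meets $B(x,3)$, and we take $x^*=x$.

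*The bound on $\rho(Y)$.* Clearly $\operatorname{sys}Y\ge\operatorname{sys}X/L$. Let $\gamma$ be the axis of an element of $\Gamma$. Define $\varphi:\gamma\to h(\gamma)$ on $\gamma\cap N$ as $f$ followed by nearest-point projection, and extend it affinely over the remaining intervals. It is continuous and equivariant, hence onto.

For $x\in\gamma\cap N$ we have $d(fx,\varphi x)\le D$, so $\operatorname{inj}(\varphi x)\le D+L\rho$. Each remaining interval lies in a horoball with parabolic generator $P$. The element $P'$ moves both endpoints of the image interval by at most $2D+L$. By convexity of displacement, the same bound holds between them. Since the axes $h(\gamma)$ are dense in $\mathbb H$, the injectivity radius of $Y$ is at most $CL\rho$ everywhere. ∎

## 4. From tameness to quasiconformality

**Proposition 3.** *Let $h$ be a circle homeomorphism inducing $A\mapsto A'$. If $h$ is $D$-tame and $h^{-1}$ is $D'$-tame, then $K(X,Y)\le CDD'$.*

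We use Kerckhoff's formula [Ke] for topologically finite hyperbolic surfaces:
$$K(X_0,Y_0)=\sup_\lambda\frac{\operatorname{Ext}_{Y_0}(\lambda)}{\operatorname{Ext}_{X_0}(\lambda)},\qquad \operatorname{Ext}\Big(\sum w_i\alpha_i\Big)=\sup_\sigma\frac{\big(\sum w_i\,\ell_\sigma[\alpha_i]\big)^2}{\operatorname{Area}(\sigma)}.\tag{1}$$
Here $\sigma$ runs over Borel conformal metrics, and $\ell_\sigma[\alpha]$ is the infimal length in a homotopy class. The $\lambda$ are finite, positively weighted systems of disjoint essential simple closed curves and cross-cuts. Endpoints of cross-cuts may slide along the ideal boundary.

The bordered case follows from the usual one by doubling. The Teichmüller map of the doubles is symmetric, so the extremal measured lamination is symmetric. Such a lamination consists of weighted doubled arcs, boundary curves, and a mirror pair of interior laminations. It is therefore a limit of doubled systems $\lambda$. Extremal length is continuous, and doubling multiplies it by $2$.

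*Proof of Proposition 3.* We transfer conformal metrics from the target to the source, controlling both length and area.

**Step 1: barriers.** For each $y\in\mathbb H$ choose a regular ideal decagon centred at $y$, in a Borel and $\Gamma'$-equivariant way. Its sides meet $B(y,2)$. For every two sides without a common vertex, take the common perpendicular of their $h$-preimages. Let $S(y)$ be the union of these segments. It has three properties.

(i) *The $2$-neighbourhood of $S(y)$ has area at most $CD'$.* The preimages of all the sides meet one ball of radius $D'$, so each segment has length at most $2D'$.

(ii) *If $h(\gamma)$ meets $B(y,1)$, then $\gamma$ meets $S(y)$.* Each arc cut off by $h(\gamma)$ has visual angle at least $2\arcsin(1/\cosh1)>4\pi/10$. So each contains two consecutive vertices in its interior. Thus $\gamma$ separates the preimages of two sides and crosses their common perpendicular.

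(iii) *If $d(x,S(y))\le1$, then $d(y,x^*)\le CD$.* The common perpendicular of two opposite sides of an ideal quadrilateral lies within $\operatorname{arcsinh}1<1$ of each diagonal. So two geodesics meeting $B(x,2)$ are mapped by $h$ to crossing diagonals of the decagon. The point $x^*$ is within $D$ of both diagonals. Up to isometry there are finitely many such pairs, so $d(y,x^*)\le D+C$.

**Step 2: the new metric.** Let $G<\Gamma$ be finitely generated and nonelementary, with image $G'$. Write conformal metrics as densities with respect to the hyperbolic metric, and write $dx,dy$ for hyperbolic area. Given a $G'$-invariant density $\sigma$ with $\int_{\mathbb H/G'}\sigma^2=1$, define
$$\psi_r(x)^2=\int_{\{y:\,d(x,S(y))\le r\}}\sigma(y)^2\,dy\quad(r=1,2),\qquad \hat\sigma(z)^2=D\int_{\mathbb H}\psi_2(x)^2e^{-2d(x,z)}\,dx .$$
These functions are $G$-invariant. Unfolding the integral and using (i) gives $\int_{\mathbb H/G}\psi_2^2\le CD'$. Since $e^{-2d(x,\cdot)}$ is integrable on $\mathbb H$,
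$$\int_{\mathbb H/G}\hat\sigma^2\le CDD'.\tag{2}$$

**Step 3: lengths.** Let $\alpha$ be an essential closed curve or cross-cut on $\mathbb H/G$, and let $[\alpha']$ be the corresponding class on $\mathbb H/G'$. Take a lift $\tilde\alpha$, and let $\gamma$ be the geodesic with the same endpoints. Let $V$ be the $1$-neighbourhood of $h(\gamma)$. If $\alpha$ is closed, integrals over $\gamma$ and $V$ are taken modulo the corresponding cyclic group.

Suppose $z\in\tilde\alpha$ projects to $x\in\gamma$. Since $\psi_2\ge\psi_1(x)$ on $B(x,1)$,
$$\hat\sigma(z)\ge c\sqrt D\,\psi_1(x)e^{-d(x,z)}.$$
The projection maps $\tilde\alpha$ onto $\gamma$, and its derivative at $z$ has norm $1/\cosh d(x,z)$. Hence
$$\int_\alpha\hat\sigma\,ds\ge c\sqrt D\int_\gamma\psi_1\,ds.\tag{3}$$

For $x\in\gamma$ let $V_x=\{y\in V:d(x,S(y))\le1\}$. By (iii), $V_x$ has diameter at most $CD$. It lies within distance $1$ of a geodesic, so its area is at most $CD$. Cauchy–Schwarz gives
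$$\int_{V_x}\sigma\,dy\le C\sqrt D\,\psi_1(x).$$
By (ii), each $y\in V$ belongs to $V_x$ for a set of $x\in\gamma$ of length at least $2$. Integrating over $x$ gives
$$\sqrt D\int_\gamma\psi_1\,ds\ge c\int_V\sigma\,dy.\tag{4}$$

Finally, $\int_V\sigma\,dy$ is the integral over $u\in[-1,1]$ of the $\sigma$-length of the curve at signed distance $u$ from $h(\gamma)$. Each of these curves represents $[\alpha']$. So (3) and (4) give
$$\ell_{\hat\sigma}[\alpha]\ge c\,\ell_\sigma[\alpha']$$
for all classes simultaneously.

**Step 4.** With (2), this shows $\operatorname{Ext}_{\mathbb H/G'}(\lambda)\le CDD'\operatorname{Ext}_{\mathbb H/G}(\lambda)$ for every $\lambda$. By (1), there is a $CDD'$-quasiconformal map of $\mathbb H$ which is $G$-equivariant and agrees with $h$ on the limit set of $G$. Let $G$ increase to $\Gamma$. These maps form a normal family, and any limit is $\Gamma$-equivariant with the same bound on its dilatation. ∎

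## 5. Small distortion

**Proposition 4.** *There is a universal $\delta_0>0$ such that, if $\delta=(L(X,Y)-1)\rho\le\delta_0$, then the marking is homotopic to a $(1+C\delta)$-bi-Lipschitz diffeomorphism.*

*Proof.* Use the hyperboloid model in $\mathbb R^{2,1}$. Let $|\cdot|_x$ denote the Euclidean norm, and its operator norm, in a Lorentz frame with time vector $x$. For hyperbolic $A$, let $n_A$ be the unit spacelike vector normal to its oriented axis and pointing to the left.

If $p=\langle n_A,n_B\rangle>-1$, the trace of $AB$ gives
$$\cosh\tfrac{\ell(AB)}2=\cosh\tfrac{\ell(A)}2\cosh\tfrac{\ell(B)}2+p\,\sinh\tfrac{\ell(A)}2\sinh\tfrac{\ell(B)}2 .$$
The condition $p>-1$ can be arranged by inverting $B$. It depends only on the cyclic order of the fixed points, so it then holds for $A',B'$ too.

Fix a small universal $\eta$. Let $A,B$ be test elements at points of $N$ at distance at most $2$. Then $|p|\le C$, and $\ell(A),\ell(B)\ge1$. All three lengths in the formula are at most $C\rho$, so each changes by at most $C\delta$ on passing to $\Gamma'$. Solving for $p$ gives
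$$|\langle n_{A'},n_{B'}\rangle-\langle n_A,n_B\rangle|\le C\delta.\tag{5}$$

*Local isometries.* At $x\in N$ choose test elements $A_1,A_2,A_3$ in arcs of angle $\eta$ around three equally spaced directions. Orient them so that $n_{A_i}$ points away from $x$. The $n_{A_i}$ have norms between $1$ and $C$, and their directions are close to three fixed independent null directions. So they form a uniformly nondegenerate basis.

By (5), the Gram matrix of the $n_{A_i'}$ is within $C\delta$ of theirs. The map sending a basis to its Gram matrix is a submersion, so there is $M_x\in O(2,1)$ with
$$|M_x^{-1}n_{A_i'}-n_{A_i}|_x\le C\delta\qquad(i=1,2,3).$$
By (F1), both triples of normals define three disjoint half-planes in the same cyclic order. Hence $M_x$ is an orientation-preserving isometry of $\mathbb H$. Make these choices Borel and equivariant, so that $M_{Ax}=A'M_xA^{-1}$.

Let $z\in N$ with $d(x,z)\le2$, and let $B$ be one of the three elements chosen at $z$. Pairing with the basis $M_x^{-1}n_{A_i'}$ and using (5) gives $|M_x^{-1}n_{B'}-n_B|_x\le C\delta$. The same estimate holds with $M_z$ in place of $M_x$. Therefore
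$$|M_x^{-1}M_z-I|_x\le C\delta\qquad\text{when } d(x,z)\le2.\tag{6}$$

*Cusps.* Let $U$ be one of the horoballs, $P$ its parabolic generator, and $x\in\partial U$. By (6) with $z=Px$, the parabolic element $M_x^{-1}P'M_x$ is within $C\delta$ of $P$. Up to isometry the pair $(x,P)$ is the same for all cusps. So
$$M_x^{-1}P'M_x=QPQ^{-1}\quad\text{with}\quad|Q-I|_x\le C\delta,$$
where $Q$ is obtained by rotating the fixed point into place and then rescaling.

Put $M_z=M_xQ$ for all $z\in U$. This isometry conjugates $P$ to $P'$, so the definition extends equivariantly to the orbit of $U$. Do this for each cusp. Every point of $\partial U$ is within distance $1$ of some $P^kx$, so (6) now holds throughout $\mathbb H$, with a larger $C$.

*Averaging.* Fix a smooth, nonnegative, radial kernel $w(z,x)$ of mass one, supported where $d(z,x)\le1$. Let $\Phi(z)$ be the radial projection to the hyperboloid of
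$$\int_{\mathbb H}w(z,x)\,M_xz\,dx .$$
The map $\Phi$ is smooth and equivariant. Near a point $z_0$, applying $M_{z_0}^{-1}$ to the integral gives
$$z+\int_{\mathbb H} w(z,x)\,(M_{z_0}^{-1}M_x-I)z\,dx .$$
By (6), the second term and its derivative are $O(\delta)$ at $z_0$. So the singular values of $d\Phi$ are $1+O(\delta)$ everywhere. Since $\mathbb H$ is complete, $\Phi$ is a covering map, hence a $(1+C\delta)$-bi-Lipschitz diffeomorphism. ∎

**Proof of Theorem B.** Lemma 2 shows that $Y$ is of the first kind and that $\rho(Y)\le CL\rho(X)$. So we may interchange $X$ and $Y$. Put $\delta_X=(L-1)\rho(X)$ and $\delta_Y=(L-1)\rho(Y)$.

If either is at most $\delta_0$, Proposition 4 gives the inequality. Otherwise Lemma 2, applied in both directions, and Proposition 3 give
$$K\le C(1+\delta_X)(1+\delta_Y)\le C\delta_X\delta_Y.\qquad∎$$

## 6. Twisting along an arc

In this section $\rho(X)$ may be infinite.

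**Proposition 5.** *There are universal constants $a_0>0$ and $R_0>1$ with the following property. If $R_0\le R<\rho(X)$ and $0<a\le a_0$, then some $Y\in T_{qc}(X)$ satisfies*
$$L(X,Y)\le1+Ca,\qquad K(X,Y)\ge(1+caR)^2 .$$

*Proof.* We take $a_0$ small and $R_0$ large as needed. Put $t=aR$.

**Step 1: construction.** If some point has injectivity radius greater than $R$, let $\Sigma$ be a geodesic segment of length $R$ centred there. Otherwise there is a primitive closed geodesic $\Sigma$ of length less than $e^{-R}$. It is simple, and by the collar lemma it has a collar of half-width greater than $R$. In both cases, distinct lifts of $\Sigma$ have disjoint $R/2$-neighbourhoods. We call these lifts *slits*.

Use Fermi coordinates about a slit, so that $g_X=dy^2+\cosh^2y\,ds^2$. Let $o=(0,0)$, chosen to be the midpoint in the segment case.

In the closed case put $\tau(s)\equiv t$. In the segment case put $\tau(s)=t\beta(s/R)$, where $\beta:\mathbb R\to[0,1]$ is a fixed smooth function supported in $(-\frac12,\frac12)$ and equal to $1$ on $[-\frac14,\frac14]$. In both cases $|\tau'|\le Ca$.

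Fix a smooth $\chi:\mathbb R\to[0,1]$ supported in $(-1,1)$ and equal to $1$ near $0$. Let $\theta(y)=\chi'(y)$ for $y<0$, and $\theta(y)=0$ for $y\ge0$. Near each slit, equivariantly, replace $g_X$ by
$$\hat g=dy^2+\cosh^2y\,\Big(\big(1+\chi(y)\tau'(s)\big)\,ds+\theta(y)\tau(s)\,dy\Big)^2.\tag{7}$$
This defines a smooth complete metric on $X$, equal to $g_X$ outside the $1$-neighbourhood of $\Sigma$. Its conformal structure, marked by the identity, is a point $Y\in T_{qc}(X)$.

For $y<0$, the metric $\hat g$ is the pullback of $g_X$ by $\Psi(s,y)=(s+\chi(y)\tau(s),y)$, so its curvature is $-1$. For $y\ge0$ it is $dy^2+W^2ds^2$ with $W=(1+\chi\tau')\cosh y$. There its curvature is $-W_{yy}/W=-1+O(a)$.

The Ahlfors–Yau Schwarz lemma [Y] says that a complete conformal metric with curvature in $[-k_1,-k_2]$, where $k_2>0$, lies between $1/k_1$ and $1/k_2$ times the hyperbolic metric. Hence
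$$g_Y=(1+O(a))\,\hat g.\tag{8}$$

**Step 2: lengths.** Define $\iota:(\mathbb H,g_X)\to(\mathbb H,\hat g)$ to be $\Psi^{-1}$ on the strip $-1<y<0$ along each slit, and the identity elsewhere. This is an equivariant bijection. Off the slits it changes lengths by a factor $1+O(a)$. At a slit, $\iota$ and $\iota^{-1}$ jump along the slit by at most $t$.

Both metrics are negatively curved. In both, the slits are geodesic and at mutual distance at least $R-2$. So a geodesic segment of length $l$ meets at most $1+l/(R-2)$ slits and crosses each at most once. Filling in the jumps, and recalling that $t=aR$, we get
$$(1+Ca)^{-1}d(z,w)-Ct\le\hat d(\iota z,\iota w)\le(1+Ca)\,d(z,w)+Ct.\tag{9}$$
Take $w=A^kz$, divide by $k$, and let $k\to\infty$. With (8), this gives $L(X,Y)\le1+Ca$.

**Step 3: the boundary map is close to a simple earthquake.** Let $\mathcal E:\mathbb H\to\mathbb H$ be the identity for $y<0$ and $(s,y)\mapsto(s+t,y)$ for $y\ge0$. On the open ball of radius $R/8$ about $o$, define
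$$j(s,y)=\begin{cases}(s-\chi(y)t,\,y)&y<0,\\ (s-t,\,y)&y\ge0.\end{cases}$$
Since $\tau=t$ for $|s|\le R/4$, the map $j$ is an isometry onto a $\hat g$-ball of radius $R/8$. Moreover $\iota=j\circ\mathcal E$ on $B(o,R/16)$.

Identify the universal covers of $X$ and $Y$ with the unit disc so that $o=0$, $j(0)=0$ and $j'(0)>0$. Let $h$ be the boundary map of the lifted marking. We claim that
$$|h(\xi)-\mathcal E(\xi)|\le Ce^{-cR}\qquad(|\xi|=1).\tag{10}$$

The map $j$ is holomorphic and injective on $|z|<r=\tanh(R/16)$. By (8), its image contains $|w|<r'=\tanh(R/32)$. Write $j(rz)=\sum_{k\ge1} b_kz^k$. Then $\sum|b_k|^2\le1$, and the Schwarz lemma applied to the inverse gives $b_1\ge r'$. Hence $\sum_{k\ge2}|b_k|^2\le4e^{-R/16}$. By Cauchy–Schwarz,
$$|j(w)-w|\le Ce^{-R/50}\qquad\text{for } w\in B(o,R/50).\tag{11}$$

Let $\gamma(u)$ be the unit-speed ray from $o$ to $\xi$, and put $u_0=R/100$. Consider the path $\iota\gamma(u)$ for $u\ge u_0$, with its jumps filled in. By (8) and (9), its portion over $[u,u+1]$ has $g_Y$-length at most $C(1+t)$ and stays at distance at least $u/5$ from $0$. Its total Euclidean length is therefore at most $Ce^{-cR}$. It converges to $h(\xi)$, because $\iota$ is at bounded distance from the lifted marking.

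Thus $|\iota\gamma(u_0)-h(\xi)|\le Ce^{-cR}$. In the same way, $|\mathcal E\gamma(u_0)-\mathcal E(\xi)|\le Ce^{-cR}$. Applying (11) to $w=\mathcal E\gamma(u_0)$ proves (10).

**Step 4: moduli.** Pass to the upper half-plane, with $o=i$, $\mathcal E(\xi)=\xi$ for $\xi<0$, and $\mathcal E(\xi)=e^t\xi$ for $\xi>0$. Let $Q_u$ be the quadrilateral with vertices $-1,0,e^u,\infty$. We say that a quadrilateral Möbius equivalent to $Q_u$ has *shear* $u$. Its modulus $m(u)$ is increasing, with $m(-u)=1/m(u)$ and $m(u)\ge1+cu$ for $u\ge0$.

For $-t\le u\le0$, the vertices of $\mathcal E(Q_u)=Q_{u+t}$ are at mutual visual angle at least $ce^{-t}$ from $o$. Since $t\le a_0R$ and $a_0$ is small, (10) gives
$$\operatorname{shear}h(Q_u)=u+t+O(e^{-cR}).\tag{12}$$
Every quasiconformal map in the marking class has a lift with boundary values $h$. So $K(X,Y)$ is at least the ratio of the moduli of $h(Q_u)$ and $Q_u$.

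To handle small $t$, fix $R$ and let $F(t)$ be the shear of $h(Q_0)$. Then $F(0)=0$. In the coframe $(\cosh y\,ds,\,dy)$, the coefficients of (7) are polynomials in $t$ with universally bounded coefficients. So the Beltrami coefficient of $\hat g$ extends holomorphically to a universal disc of complex $t$, with norm at most $1/2$. By holomorphic dependence of solutions of the Beltrami equation, $|F''|\le C$ on a universal interval about $0$.

Fix a universal $t_0>0$ such that $F'$ varies by at most $1/4$ on $[0,t_0]$. Take $R_0\ge t_0/a_0$ so large that the error in (12) is at most $t_0/4$. There are two cases.

* If $t\ge t_0$, then $h(Q_{-t/2})$ has shear at least $t/4$. Hence $K\ge m(t/4)\,m(t/2)\ge(1+ct)^2$.
* If $t\le t_0$, note that $F(t_0)\ge3t_0/4$, which forces $F'\ge1/2$ on $[0,t_0]$. Hence $K\ge m(t/2)\ge(1+ct)^2$, after decreasing $c$. ∎

## 7. Proofs of the remaining results

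**Proof of Theorem C.** If $\rho(X)<\infty$, Theorem B gives $K\le(1+C\varepsilon\rho(X))^2$. This proves the upper bound, since $\sinh d_T\le\sqrt K-1$.

For the lower bound we use $\sinh d_T\ge(\sqrt K-1)/2$. If $\rho(X)>2R_0$, apply Proposition 5 with $a=c\varepsilon$ and $R=\rho(X)/2$, or with $R\to\infty$ when $\rho(X)=\infty$. If $\rho(X)\le2R_0$, take a Teichmüller deformation with $K=1+\varepsilon$ and use $L\le K$. ∎

**Proof of Theorem A.** Suppose $\rho(X)<\infty$. Theorem B gives (3), and it shows that $\rho$ is bounded on $d_{ls}$-bounded sets. Applied to pairs of points in such a set, it gives $d_{ls}\le d_T\le\mathrm{const}\cdot d_{ls}$. This proves (2). It also proves (4), because $d_T$ is complete.

Now suppose $\rho(X)=\infty$. By Theorem B, $\rho=\infty$ at every point of $T_{qc}(X)$. By Theorem C, every $d_{ls}$-ball in $T_{qc}(X)$ has infinite Teichmüller diameter. So (2) fails.

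The sets $\{Y:K(X,Y)\le n\}$ are closed in $T_{ls}(X)$, by compactness of normalized quasiconformal maps. They are therefore nowhere dense in every subspace of $T_{ls}(X)$ that contains $T_{qc}(X)$. So $T_{qc}(X)$ is meagre in every such subspace, including itself. By Baire's theorem, (4) fails.

To see that (3) fails, let $\mathcal T\subset T_{ls}(X)$ consist of the surfaces of the first kind. By (F1), each has a boundary homeomorphism $h$, which we normalize at three hyperbolic fixed points. Convergence in $d_{ls}$ implies convergence of the normalized representations. By monotonicity, it then implies uniform convergence of $h^{\pm1}$. So the metric
$$d_{ls}(Y_1,Y_2)+\|h_1-h_2\|_\infty+\|h_1^{-1}-h_2^{-1}\|_\infty$$
defines the $d_{ls}$-topology on $\mathcal T$.

This metric is complete. A Cauchy sequence has a limiting homeomorphism $h$, which conjugates $\Gamma$ to a Fuchsian group of the first kind. The Douady–Earle extension [DE] of $h$ provides a marking, and the length inequalities pass to the limit. By Baire's theorem, $T_{qc}(X)\ne\mathcal T$. ∎

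**Proof of Corollary D.** By area, the injectivity radius in genus $g$ is at most $\log4g$. So $\rho(X),\rho(Y)\le\log(4g/s)$, and Theorem B gives $K\le CL^2\log^2(4g/s)$.

For optimality, take $X$ with $\operatorname{sys}X\ge c\log g$. Such surfaces exist in every genus [BS]. Theorem C gives $Y$ with $L(X,Y)\le2$ and $d_T(X,Y)\ge\log\log g-C$. For large $g$, both systoles exceed $s$. ∎

**Proof of Corollary E.** We use the following facts, recalled in [K3, §1]. The surface $X$ is of the first kind, and the "if" direction holds. By results of MacManus and Shiga, if $X$ is not quasiconformally equivalent to the middle-thirds complement, then one of the following holds:

* $\sup q_n=1$, in which case $\operatorname{sys}X=0$;
* for every $k$, there are $k$ consecutive terms $q_n$ smaller than $1/k$.

By Theorem A, it suffices to show that the injectivity radius is unbounded in the second case.

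Take an interval of the construction just before the $k$-th such run, and rescale it to $[0,1]$. Let $E_k\subset\mathbb R$ be the rescaled copy of $E(\omega)$. Then $E_k\cap[0,1]\to[0,1]$ in the Hausdorff metric. Put $\Omega=\hat{\mathbb C}\setminus[0,1]$. By the theorems of Montel and Hurwitz and the Schwarz lemma, on compact subsets of $\Omega\setminus\mathbb R$ the hyperbolic density of $\hat{\mathbb C}\setminus E_k$ is eventually at least half that of $\Omega$.

Given $R$, choose $z=\frac12+iv$ with $v>0$ so small that the closed $\Omega$-ball of radius $2R$ about $z$ lies in the upper half-plane. For large $k$, every loop at $z$ of length less than $R$ in $\hat{\mathbb C}\setminus E_k$ stays in that ball, and so is null-homotopic. Since $\hat{\mathbb C}\setminus E_k$ is isometric to $X$, we get $\sup\operatorname{inj}\ge R/2$. As $R$ was arbitrary, $\rho(X)=\infty$. ∎
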